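\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pth}{\mathcal{P}_\theta}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eqe}[1]{\tilde e_{p,#1}}
\newcommand{\eqc}{\tilde q_{p,d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof for Optimal Empirical Quantization]
{A Short Proof of the Asymptotics for\\ Optimal Empirical Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{optimal empirical quantization, Wasserstein distance, Zador's Theorem,
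systematic sampling, Hilbert curve}
\subjclass[2020]{41A25 (Primary), 49Q22, 62E17}

\begin{abstract}
We consider the best approximation, in the $p$-Wasserstein distance, of a
probability measure on $\R^d$ by $n$ atoms of \emph{equal} mass. For $1\le p<d$
and under a moment condition, Quattrocchi proved asymptotic lower and upper
bounds on the rescaled error. We give a short proof of this theorem in full
generality.

The proof rests on one estimate: the rescaled error is H\"older continuous in
total variation, \emph{uniformly in $n$}. This follows from rounding weights
along a space-filling curve.

The same argument shows that the rescaled error \emph{always converges} to the
upper bound, whatever the singular part of the measure. This answers two
questions of Quattrocchi in the range $p<d$.
\end{abstract}

\maketitle

\section{Introduction}

To \emph{quantize} a probability measure $\mu$ on $\R^d$ is to replace it by a
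nearby measure with $n$ atoms. One may picture $\mu$ as the demand for a service
and the atoms as the facilities that supply it. When nearness is measured by the
Wasserstein distance $W_p$, the best achievable error is
\[
 e_{p,n}(\mu):=\inf\{W_p(\mu,\nu)\,:\,\nu\text{ a probability measure},\
 \#\supp\nu\le n\}.
\]
Zador's Theorem \cite[Theorem~6.2]{GL} identifies the limit of
$n^{1/d}e_{p,n}(\mu)$.

If all facilities must serve the same share of the demand, one arrives at the
\emph{optimal empirical quantization error}
\[
 \eqe{n}(\mu):=\inf_{x_1,\dots,x_n\in\R^d}
 W_p\Bigl(\mu,\frac1n\sum_{i=1}^n\delta_{x_i}\Bigr).
\]
Each problem has a coefficient, defined through the uniform measure $U_d$ on
$[0,1]^d$:
\[
 q_{p,d}:=\inf_{n\ge1}n^{1/d}e_{p,n}(U_d),\qquad
 \eqc:=\inf_{n\ge1}n^{1/d}\eqe{n}(U_d).
\]

\subsection{Main theorem}
Our purpose is to give a simple proof of the following result of F.~Quattrocchi.

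\begin{theorem}[{\cite[Theorem~1.1]{Q}}]\label{thm:main}
Let $1\le p<d$ and $\theta>p^*:=\frac{dp}{d-p}$. Let $\mu$ be a probability
measure on $\R^d$ with $\int|x|^\theta\dd\mu<\infty$ and Lebesgue decomposition
$\mu=\rho\dd x+\mu^s$. Then $q_{p,d}>0$, $\eqc>0$, and
\begin{align}
 \liminf_{n\to\infty}n^{1/d}\eqe{n}(\mu)&\ge
 q_{p,d}\Bigl(\int_{\R^d\setminus\supp\mu^s}\rho^{\frac{d-p}{d}}\dd x\Bigr)^{1/p},
 \tag{L}\label{eq:L}\\
 \limsup_{n\to\infty}n^{1/d}\eqe{n}(\mu)&\le
 \eqc\Bigl(\int_{\R^d}\rho^{\frac{d-p}{d}}\dd x\Bigr)^{1/p}.
 \tag{U}\label{eq:U}
\end{align}
\end{theorem}

\subsection{Existence of the limit}
The two bounds differ in the constant and in the domain of integration. It is
left open in \cite[Sections~1.2 and~1.6]{Q} whether the limit exists in general,
and whether the integral in \eqref{eq:L} can be taken over $\R^d$. Our route to
Theorem~\ref{thm:main} answers both questions affirmatively.

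\begin{theorem}\label{thm:limit}
With the hypotheses of Theorem~\ref{thm:main},
\[
 \lim_{n\to\infty}n^{1/d}\eqe{n}(\mu)
 =\eqc\Bigl(\int_{\R^d}\rho^{\frac{d-p}{d}}\dd x\Bigr)^{1/p}<\infty .
\]
\end{theorem}

\subsection{Nonasymptotic stability bound}
Both theorems come from the next estimate, in which $\|\cdot\|$ is the total
variation norm and $M(\mu):=\int(1+|x|^\theta)\dd\mu$.

\begin{theorem}\label{thm:stab}
Let $1\le p<d$, $\theta>p^*$, and
$\kappa:=\frac12\bigl(\frac1{p^*}-\frac1\theta\bigr)$. There is a constant
$c_{p,d,\theta}$ such that, for all probability measures $\mu,\nu$ on $\R^d$
with finite $\theta^{\text{th}}$ moments and all $n\ge1$,
\[
 n^{1/d}\bigl|\eqe{n}(\mu)-\eqe{n}(\nu)\bigr|
 \le c_{p,d,\theta}\bigl(M(\mu)+M(\nu)\bigr)\,\|\mu-\nu\|^\kappa .
\]
\end{theorem}

The case $\nu=\delta_0$ is, after a dilation, the Pierce-type inequality
\cite[Theorem~1.7]{Q}.

\subsection{Related literature}
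Rates for $\eqe{n}$ in arbitrary dimension were found by Q.~M\'erigot and
J.-M.~Mirebeau \cite{MM}, J.~Chevallier \cite{C}, and B.~Seeger \cite{S}. These
works do not identify the asymptotic constant, and the proof in \cite{Q} is the
only earlier proof of Theorem~\ref{thm:main} known to us. Counterparts for
random points are in \cite{BB,DSS}.

Several of our ingredients are borrowed. Treating step densities first and then
passing to the limit is the scheme of \cite{BHH} and \cite[Section~6]{GL}.
Theorem~\ref{thm:stab} plays the part of the \emph{smoothness} axiom for
Euclidean functionals \cite{R,Y}. Tiling a cube with small copies of one
quantizer is standard, see \cite[Section~6]{GL} and \cite[Section~6]{Q}. Our
rounding is W.~G.~Madow's \emph{systematic sampling} \cite{M}. Applying it to
points sorted along the Hilbert curve, after mapping $\R^d$ into a cube, comes
from the literature on particle filters \cite{GC,GCW}.

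What appears to be new is Theorem~\ref{thm:stab}, together with the observation
that it gives the sharp lower bound as well as the upper one.

\subsection{Open questions}
We do not decide whether $q_{p,d}=\eqc$ \cite[Conjecture~1.2]{Q}; by
Theorem~\ref{thm:limit}, the existence of the limit does not depend on this. We
also prove nothing for $p\ge d$.

\subsection{Plan of the work}
Section~\ref{sec:heur} explains the idea. Section~\ref{sec:prelim} fixes the
notation. Section~\ref{sec:prev} states the one result that we quote and
compares our approach with earlier ones. The proof has three steps:
Theorem~\ref{thm:stab} (Section~\ref{sec:stab}), the limit for a class of
elementary measures (Section~\ref{sec:elem}), and a density argument
(Section~\ref{sec:main}).

\section{Heuristics}\label{sec:heur}

Let $\mu$ give masses $m_j$ to finitely many distant cubes $Q_j$, uniformly on
each. About $nm_j$ atoms must serve $Q_j$, so we expect
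\[
 \eqe{n}^p(\mu)\approx\sum_j m_j\,\eqc^p\Bigl(\frac{|Q_j|}{nm_j}\Bigr)^{p/d}
 =n^{-p/d}\,\eqc^p\int\rho^{\frac{d-p}{d}}\dd x .
\]
The gap in this reasoning is that the atoms near $Q_j$ quantize a measure that
is only \emph{almost} uniform, because a little mass travels between the cubes.
Likewise, a general measure is only almost of this form, apart from its singular
part. Theorem~\ref{thm:stab} closes both gaps.

To see why it should hold, take a quantizer for $\mu$ and use it for a measure
$\nu$ with $\|\mu-\nu\|=\delta$. The atoms are now underfilled, and some mass of
$\nu$ is unassigned, but both defects are of size $\delta$. We can therefore
make all weights multiples of $1/n$ by moving a mass of order $\delta$. If we
round along a space-filling curve, the displacement has $L^d$-norm
$O(n^{-1/d})$. Since $p<d$ and little mass moves, H\"older's inequality makes
its $L^p$-norm smaller by a power of $\delta$.

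\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $1\le p<d$ and $\theta>p^*$ are fixed, and $a\lesssim b$ means that
$a\le cb$ with $c$ depending only on $p,d,\theta$. We write $|x|$ for the
Euclidean norm, $|A|$ for the Lebesgue measure, and $U_Q$ for the uniform
probability measure on a cube $Q$. Cubes are axis-parallel. We set
$w(x):=1+|x|^\theta$ and let $\Pth$ be the set of probability measures with
$M(\mu)=\int w\dd\mu<\infty$. For $\mu=\rho\dd x+\mu^s\in\Pth$ we abbreviate
\[
 \alpha:=1-\frac pd,\qquad E_n(\mu):=n^{1/d}\eqe{n}(\mu),\qquad
 I(\mu):=\int\rho^\alpha\dd x .
\]
Finally, with $\kappa>0$ as in Theorem~\ref{thm:stab}, we put
\begin{equation}\label{eq:exp}
 \beta:=\frac12\Bigl(1+\frac\theta{p^*}\Bigr)>1,
 \qquad\text{so that}\qquad \frac1p=\frac1d+\frac\beta\theta+\kappa .
\end{equation}

\subsection{Wasserstein distance}
The quantity $W_p^p(\mu,\nu)$ is the infimum of $\int|x-y|^p\dd\gamma$ over the
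couplings $\gamma$ of $\mu$ and $\nu$, and $W_p$ obeys the triangle inequality.

We recall the \emph{monotone coupling} on the line. Let $t_1\le\dots\le t_k$,
and let $(r_j)$, $(s_j)$ be nonnegative weights whose partial sums $R_l$, $S_l$
satisfy $R_k=S_k$. Let $\pi_{ij}$ be the length of
$(R_{i-1},R_i]\cap(S_{j-1},S_j]$. The matrix $\pi$ has row sums $r_i$ and column
sums $s_j$. The pairs $(i,j)$ in which exactly one index is at most $l$ have
total weight $|R_l-S_l|$. Hence
\begin{equation}\label{eq:mono}
 \sum_{i,j}\pi_{ij}|t_i-t_j|=\sum_{l<k}(t_{l+1}-t_l)\,|R_l-S_l| .
\end{equation}

\subsection{Quantization errors and coefficients}
An \emph{$n$-decomposition} of $\mu\in\Pth$ consists of probability measures
$\mu^1,\dots,\mu^n$ (\emph{cells}) with $\mu=\frac1n\sum_i\mu^i$, and points
$x_1,\dots,x_n$ (\emph{centers}), not necessarily distinct. Its \emph{cost} is
$\frac1n\sum_i\int|x-x_i|^p\dd\mu^i$. The couplings of $\mu$ and
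$\frac1n\sum_i\delta_{x_i}$ are exactly the measures
$\frac1n\sum_i\mu^i\otimes\delta_{x_i}$, so $\eqe{n}^p(\mu)$ is the infimum of
these costs. Scaling and concatenating decompositions gives
\begin{gather}
 \eqe{n}(U_Q)=|Q|^{1/d}\,\eqe{n}(U_d),\label{eq:scale}\\
 \eqe{n}^p\Bigl(\sum_j\frac{n_j}{n}\nu_j\Bigr)\le
 \sum_j\frac{n_j}{n}\,\eqe{n_j}^p(\nu_j),\label{eq:sub}
\end{gather}
for $\nu_j\in\Pth$ and integers $n_j\ge0$ with sum $n$ (terms with $n_j=0$ are
omitted).

\begin{remark}\label{rmk:pos}
We have $0<q_{p,d}\le\eqc$. The second inequality holds because
$e_{p,n}\le\eqe{n}$. For the first, the cubes of side $(2n)^{-1/d}$ centered at
any $n$ points cover at most half of $[0,1]^d$. Therefore
$e_{p,n}^p(U_d)\ge\frac12\bigl(\frac12(2n)^{-1/d}\bigr)^p$.
\end{remark}

\section{Previous results}\label{sec:prev}

Apart from basic measure theory and the facts above, we use only the existence
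of the Hilbert curve.

\begin{theorem}[{Hilbert curve; see \cite[Section~2]{HO}}]\label{thm:hilbert}
There is a map $H$ from $[0,1]$ onto $[0,1]^d$ such that
$|H(s)-H(t)|\le2\sqrt{d+3}\,|s-t|^{1/d}$ for all $s,t$.
\end{theorem}

The closest precedent for Lemma~\ref{lem:round} below is due to Y.~Li, W.~Wang,
K.~Deng, and J.~S.~Liu \cite[Theorem~4]{LWDL}. They show that stratified
resampling along $H$ turns any finitely supported probability measure on
$[0,1]^d$ into $n$ equal atoms with $W_p$-error $O(n^{-1/d})$, for $p\le d$.
Seeger \cite{S} rounds along dyadic cubes instead, and allows unbounded
supports. Lemma~\ref{lem:round} adds a factor that is small when the weights are
already close to multiples of $1/n$. Everything else depends on that factor.

For comparison, the proof of \eqref{eq:U} in \cite[Sections~5, 6, and~8]{Q}
combines a Pierce-type inequality, an induction on the dimension for the cube, a
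separate theorem for singular measures, and a dyadic approximation whose mesh is
tied to $n$ by a diagonal argument. The proof of \eqref{eq:L} there uses the
boundary transport distance of Figalli and Gigli, its superadditivity, a
comparison with $e_{p,n}$, a second diagonal argument, and an estimate on the
number of atoms in shrinking cubes. None of these steps is needed here.

\section{Nonasymptotic stability bound (Theorem~\ref{thm:stab})}\label{sec:stab}

We first label the points of $\R^d$ by numbers in $[0,1]$. We then round the
\emph{partial sums} of the weights of a discrete measure, in the order of the
labels. A common random shift makes it unlikely that a nearly integer weight is
rounded to the farther integer.

\begin{lemma}\label{lem:label}
There is a map $\tau\colon\R^d\to[0,1]$ such that
\[
 |x-y|\lesssim|\tau(x)-\tau(y)|^{1/d}\,(1+|x|+|y|)^\beta,\qquad x,y\in\R^d .
\]
\end{lemma}

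\begin{proof}
Let $\Phi\colon\R^d\to[0,1]^d$ apply the function
$t\mapsto\frac{\beta-1}2\int_{-\infty}^t(1+|s|)^{-\beta}\dd s$ to each
coordinate. The mean value theorem in each coordinate gives
$|x-y|\lesssim|\Phi(x)-\Phi(y)|\,(1+|x|+|y|)^\beta$. Let $\tau(x)$ be the least
$t$ with $H(t)=\Phi(x)$, and apply Theorem~\ref{thm:hilbert}.
\end{proof}

\begin{lemma}[Rounding]\label{lem:round}
Let $\sigma=\frac1n\sum_{j=1}^ka_j\delta_{x_j}$, where $a_j\ge0$,
$\sum_ja_j=n$, and the points $x_j$ need not be distinct. Then
\[
 E_n(\sigma)\lesssim M(\sigma)\,\Delta^\kappa,\qquad\text{where}\quad
 \Delta:=\frac1n\sum_{j=1}^k\dist(a_j,\Z).
\]
\end{lemma}

\begin{proof}
Order the points so that $t_j:=\tau(x_j)$ is nondecreasing. Let $u$ be uniformly
distributed on $[0,1)$ and set
\[
 A_j:=a_1+\dots+a_j,\qquad B_j:=\lfloor A_j+u\rfloor,\qquad b_j:=B_j-B_{j-1},
\]
with $A_0=B_0=0$. Then $B_k=n$, $|A_j-B_j|<1$, and $\mathbb EB_j=A_j$. So $b_j$
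has mean $a_j$, and it takes only the values $\lfloor a_j\rfloor$ and
$\lfloor a_j\rfloor+1$. Writing $f_j:=a_j-\lfloor a_j\rfloor$, we deduce
\begin{equation}\label{eq:moved}
 \mathbb E(a_j-b_j)_+=\mathbb E(b_j-a_j)_+=f_j(1-f_j)\le\dist(a_j,\Z)\le a_j .
\end{equation}

For each $u$, the measure $\frac1n\sum_jb_j\delta_{x_j}$ is a competitor for
$\eqe{n}(\sigma)$. To transport $\sigma$ onto it, leave the mass
$\frac1n\min(a_j,b_j)$ at $x_j$, and match the surpluses
$r_j:=\frac1n(a_j-b_j)_+$ with the deficits $s_j:=\frac1n(b_j-a_j)_+$ by the
monotone coupling $\pi$. Averaging over $u$, we obtain
\[
 \eqe{n}^p(\sigma)\le\int|x-y|^p\dd\gamma,\qquad\text{where}\quad
 \gamma:=\sum_{i,j}\mathbb E[\pi_{ij}]\,\delta_{(x_i,x_j)} .
\]
Since $|R_l-S_l|=|A_l-B_l|/n\le1/n$, formula \eqref{eq:mono} gives
$\int|\tau(x)-\tau(y)|\dd\gamma\le1/n$. By \eqref{eq:moved}, we have
$\|\gamma\|\le\Delta$, and both marginals of $\gamma$ are at most $\sigma$.
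Lemma~\ref{lem:label} and H\"older's inequality with the exponents
\eqref{eq:exp} now yield
\begin{align*}
 \eqe{n}(\sigma)
 &\lesssim\Bigl(\int|\tau(x)-\tau(y)|\dd\gamma\Bigr)^{1/d}
 \Bigl(\int(1+|x|+|y|)^\theta\dd\gamma\Bigr)^{\beta/\theta}\|\gamma\|^\kappa\\
 &\lesssim n^{-1/d}\,M(\sigma)^{\beta/\theta}\,\Delta^\kappa .
\end{align*}
This suffices, because $M(\sigma)\ge1$ and $\beta/\theta<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let $\epsilon>0$ and take an $n$-decomposition $(\mu^i,x_i)$ of $\mu$ with cost
at most $\eqe{n}^p(\mu)+\epsilon$. Move a center to the origin whenever this
lowers the cost. After that,
\begin{equation}\label{eq:centers}
 |x_i|\le\Bigl(\int|x-x_i|^p\dd\mu^i\Bigr)^{1/p}
 +\Bigl(\int|x|^p\dd\mu^i\Bigr)^{1/p}
 \le2\Bigl(\int|x|^\theta\dd\mu^i\Bigr)^{1/\theta}.
\end{equation}
Write $\nu=g\mu+\eta$, where $g\mu=\mu\wedge\nu$ with $0\le g\le1$, and
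$\eta=(\nu-\mu)_+$. The numbers $a_i:=\int g\dd\mu^i\in[0,1]$ satisfy
\begin{equation}\label{eq:defect}
 \frac1n\sum_{i=1}^n(1-a_i)=\|\eta\|=\frac12\|\mu-\nu\| .
\end{equation}
Choose a Borel map $T$ with finite range such that $|T(x)|\le|x|$ and
$\int|x-T(x)|^p\dd\eta\le\epsilon$. For instance, round the coordinates toward
zero on a fine grid, and put $T=0$ outside a large ball. Define the finitely
supported probability measure
\[
 \sigma:=\frac1n\sum_{i=1}^na_i\delta_{x_i}+T_\#\eta .
\]
Sending $\frac1ng\mu^i$ to $x_i$ and moving $\eta$ by $T$ shows that
$W_p^p(\nu,\sigma)\le\eqe{n}^p(\mu)+2\epsilon$.

We apply Lemma~\ref{lem:round} to $\sigma$, listing the atoms of $T_\#\eta$
after $x_1,\dots,x_n$. Bound $\dist(a_j,\Z)$ by $1-a_j$ for $j\le n$ and by
$a_j$ for $j>n$. Then \eqref{eq:defect} gives $\Delta\le\|\mu-\nu\|$, while
\eqref{eq:centers} gives $M(\sigma)\le2^\theta M(\mu)+M(\nu)$. By the triangle
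inequality,
\begin{align*}
 \eqe{n}(\nu)&\le W_p(\nu,\sigma)+\eqe{n}(\sigma)\\
 &\le\bigl(\eqe{n}^p(\mu)+2\epsilon\bigr)^{1/p}
 +c_{p,d,\theta}\,n^{-1/d}\bigl(M(\mu)+M(\nu)\bigr)\|\mu-\nu\|^\kappa .
\end{align*}
Let $\epsilon\to0$, and then exchange the roles of $\mu$ and $\nu$.
\end{proof}

\section{Elementary measures}\label{sec:elem}

\begin{definition}
A probability measure $\mu$ is \emph{elementary} if
\[
 \mu=\mu^s+\sum_{j=1}^Jm_jU_{Q_j},\qquad J\ge0,\quad m_j>0,
\]
where the $Q_j$ are closed cubes, $\mu^s$ is concentrated on a compact (possibly
empty) set $K$ with $|K|=0$, and the sets $K,Q_1,\dots,Q_J$ are pairwise
disjoint.
\end{definition}

For such a measure, $I(\mu)=\sum_jm_j^\alpha|Q_j|^{p/d}$.

\begin{proposition}\label{prop:elem}
If $\mu$ is elementary, then $E_n^p(\mu)\to\eqc^p\,I(\mu)$.
\end{proposition}

All probability measures in this section live in one bounded set. Their moments
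are therefore bounded, and Theorem~\ref{thm:stab} says that altering a mass
$o(1)$ changes the rescaled error by $o(1)$.

\subsection{Upper bound}
We trim each piece of $\mu$ to a convenient multiple of $1/n$ and put the
trimmed mass at the origin, where it costs nothing.

\begin{proof}[Proof of the upper bound in Proposition~\ref{prop:elem}]
Fix an integer $\ell\ge1$ and $\epsilon>0$. For large $n$, let
$k_j:=\lfloor(nm_j/\ell)^{1/d}\rfloor$ and $n_j:=\ell k_j^d$. Then $n_j\le nm_j$
and $n_j/n\to m_j$. Cut $Q_j$ into $k_j^d$ equal cubes and give $\ell$ centers
to each. By \eqref{eq:scale} and \eqref{eq:sub},
\begin{equation}\label{eq:copy}
 \eqe{n_j}(U_{Q_j})\le k_j^{-1}|Q_j|^{1/d}\,\eqe{\ell}(U_d)
 =n_j^{-1/d}|Q_j|^{1/d}E_\ell(U_d).
\end{equation}

Next, tile $\R^d$ by half-open cubes of diameter $\epsilon n^{-1/d}$, and let
$\mathcal C_n$ be the family of tiles $C$ with $\mu^s(C)>0$. These tiles lie in
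the closed $\epsilon n^{-1/d}$-neighborhood of $K$, whose volume tends to
$|K|=0$. Each has volume $(\epsilon/\sqrt d)^d/n$, so $\#\mathcal C_n=o(n)$. Set
$n_C:=\lfloor n\mu^s(C)\rfloor$ and
\[
 \nu_n:=\frac{n_0}n\delta_0+\sum_{j=1}^J\frac{n_j}nU_{Q_j}
 +\sum_{C\in\mathcal C_n}\frac{n_C}n\,\frac{\mu^s|_C}{\mu^s(C)},
\]
where the integer $n_0\ge0$ makes the total mass $1$. The two sums together form
a measure at most $\mu$, and
$n_0\le\sum_{j=1}^J(nm_j-n_j)+\#\mathcal C_n=o(n)$. Hence
$\|\mu-\nu_n\|\le2n_0/n\to0$.

The error of $\delta_0$ is zero, and the error of a probability measure on a
tile is at most the diameter $\epsilon n^{-1/d}$. So \eqref{eq:sub} and
\eqref{eq:copy} give
\[
 E_n^p(\nu_n)\le E_\ell^p(U_d)\sum_{j=1}^J\Bigl(\frac{n_j}n\Bigr)^\alpha
 |Q_j|^{p/d}+\epsilon^p\le E_\ell^p(U_d)\,I(\mu)+\epsilon^p .
\]
By Theorem~\ref{thm:stab}, $\limsup_nE_n^p(\mu)$ obeys the same bound. Let
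$\epsilon\to0$ and take the infimum over $\ell$.
\end{proof}

\subsection{Lower bound}
The cells centered near $Q_j$ form an exact decomposition of their own average.
That average is close to $U_{Q_j}$, so Theorem~\ref{thm:stab} and the definition
of $\eqc$ bound their cost from below.

\begin{proof}[Proof of the lower bound in Proposition~\ref{prop:elem}]
Choose $r>0$ so that the sets $K,Q_1,\dots,Q_J$ are at mutual distance at least
$2r$. For each $n$, take an $n$-decomposition $(\mu^i,x_i)$ of $\mu$ with cost
$c_n\le\eqe{n}^p(\mu)+1/n$. By the upper bound, $c_n\to0$. Define
\[
 G_j:=\{i\,:\,\dist(x_i,Q_j)<r\},\qquad n_j:=\#G_j,\qquad
 \lambda_j:=\frac1n\sum_{i\in G_j}\mu^i .
\]
The sets $G_j$ are disjoint. Since $m_jU_{Q_j}=\mu|_{Q_j}$,
\[
 \lambda_j-m_jU_{Q_j}=\frac1n\sum_{i\in G_j}\mu^i|_{\R^d\setminus Q_j}
 -\frac1n\sum_{i\notin G_j}\mu^i|_{Q_j}.
\]
Each cell is concentrated on $K\cup Q_1\cup\dots\cup Q_J$, so all the mass on
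the right-hand side lies at distance at least $r$ from its center. Markov's
inequality gives
\[
 \|\lambda_j-m_jU_{Q_j}\|\le c_n/r^p\longrightarrow0 .
\]
In particular $n_j/n=\|\lambda_j\|\to m_j>0$. The probability measures
$\nu_j:=\frac n{n_j}\lambda_j$ are thus defined for large $n$, and
$\|\nu_j-U_{Q_j}\|\to0$. By Theorem~\ref{thm:stab}, \eqref{eq:scale}, and the
definition of $\eqc$,
\[
 E_{n_j}(\nu_j)\ge E_{n_j}(U_{Q_j})-o(1)\ge\eqc\,|Q_j|^{1/d}-o(1).
\]
Finally, $(\mu^i,x_i)_{i\in G_j}$ is an $n_j$-decomposition of $\nu_j$, whence
$c_n\ge\sum_j\frac{n_j}n\eqe{n_j}^p(\nu_j)$. As $n^{p/d}/n\to0$, we conclude
that
\[
 \liminf_{n\to\infty}E_n^p(\mu)\ge\liminf_{n\to\infty}
 \sum_{j=1}^J\Bigl(\frac{n_j}n\Bigr)^\alpha E_{n_j}^p(\nu_j)
 \ge\eqc^p\sum_{j=1}^Jm_j^\alpha|Q_j|^{p/d}.\qedhere
\]
\end{proof}

\section{Main theorem (Theorems~\ref{thm:main} and~\ref{thm:limit})}
\label{sec:main}

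It remains to check that elementary measures are dense and that $I$ is
continuous. The support of $\mu^s$ plays no role, because all but a small part
of $\mu^s$ sits on a compact null set.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
\emph{Step 1 (approximation).} Let $\epsilon>0$. The measure $w\mu^s$ is finite
and singular. By inner regularity, there is a compact set $K$ with $|K|=0$ and
$\int_{\R^d\setminus K}w\dd\mu^s<\epsilon$. Since $\R^d\setminus K$ is open and
has full Lebesgue measure, there is a continuous function $g\ge0$, compactly
supported in $\R^d\setminus K$, with $\int|\rho-g|\,w\dd x<\epsilon$.

In each cube of a grid, take a slightly smaller concentric closed cube $Q$, and
set $h:=\sum_Q(\min_Qg)\mathbf 1_Q$. Only finitely many terms are nonzero, and
their cubes are disjoint from each other and from $K$. As $g$ is uniformly
continuous with compact support, $\int|g-h|\,w\dd x<\epsilon$ if the grid is
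fine enough and the cubes are shrunk little enough.

The measure $\mu':=\mu^s|_K+h\dd x$ satisfies $\int w\dd|\mu-\mu'|<3\epsilon$.
Since $w\ge1$, its mass is within $3\epsilon$ of $1$. Normalizing and letting
$\epsilon\to0$, we obtain elementary measures $\mu_k$ with
\[
 \epsilon_k:=\int w\dd|\mu-\mu_k|\longrightarrow0 .
\]

\emph{Step 2 (conclusion).} Let $\rho_k$ be the density of the absolutely
continuous part of $\mu_k$, so that $\int|\rho-\rho_k|\,w\dd x\le\epsilon_k$.
For every measurable $f\ge0$, H\"older's inequality gives
\[
 \int f^\alpha\dd x\le\Bigl(\int fw\dd x\Bigr)^\alpha
 \Bigl(\int w^{-\frac{d-p}p}\dd x\Bigr)^{p/d}
 \lesssim\Bigl(\int fw\dd x\Bigr)^\alpha,
\]
because $\theta(d-p)/p>d$. Thus $I(\mu)<\infty$ and
\[
 |I(\mu)-I(\mu_k)|\le\int|\rho-\rho_k|^\alpha\dd x\lesssim\epsilon_k^\alpha .
\]
Moreover, $\|\mu-\mu_k\|\le\epsilon_k$ and $M(\mu_k)\le M(\mu)+\epsilon_k$. By
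Theorem~\ref{thm:stab} and Proposition~\ref{prop:elem},
\[
 \limsup_{n\to\infty}\bigl|E_n(\mu)-\eqc\,I(\mu_k)^{1/p}\bigr|
 \lesssim\bigl(M(\mu)+\epsilon_k\bigr)\epsilon_k^\kappa .
\]
Letting $k\to\infty$ gives $E_n(\mu)\to\eqc\,I(\mu)^{1/p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both coefficients are positive by Remark~\ref{rmk:pos}.
Theorem~\ref{thm:limit} contains \eqref{eq:U}. It also implies \eqref{eq:L},
since $q_{p,d}\le\eqc$ and the integral in \eqref{eq:L} is at most $I(\mu)$.
\end{proof}

\end{document}
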